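\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\al\alpha
\newcommand\be\beta
\newcommand\ph\varphi
\newcommand{\swa}[2]{\al_{#1\ldots #2}}

\begin{document}

\title{A Short Proof of Devyatov's Theorem\\ on Subword Complexity of Morphic Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Devyatov proved that a morphic sequence whose subword complexity is not $O(n\log n)$ has subword
complexity $\Theta(n^{1+1/k})$ for a positive integer $k$. We give a short self-contained proof.
We subtract the sequence from a suitable shift of itself and read off $k$ from the runs of zeros
in the difference.
\end{abstract}

\section{Introduction}

All alphabets in this paper are finite. A \emph{morphism} is a map $\ph\colon\Sigma^*\to\Delta^*$
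that respects concatenation. It is \emph{nonerasing} if no letter has empty image, and it is a
\emph{coding} if it sends letters to letters. We write $|\ph|$ for the greatest length of the image
of a letter.

Suppose that $\ph\colon\Sigma^*\to\Sigma^*$ satisfies $\ph(a)=a\gamma$ for a letter $a$, and that
none of the words $\ph^m(\gamma)$ is empty. The \emph{pure morphic} sequence
$\ph^\infty(a)=a\gamma\ph(\gamma)\ph^2(\gamma)\ldots$ is then a fixed point of $\ph$. Its images under
codings are the \emph{morphic} sequences; see \cite{AS} for background. The \emph{subword complexity}
$p_\be(n)$ of a sequence $\be$ counts its distinct subwords (factors) of length $n$.

By a theorem of Pansiot \cite{P84}, the complexity of a pure morphic sequence has order $1$, $n$,
$n\log\log n$, $n\log n$ or $n^2$. Pansiot also found morphic sequences of complexity
$\Theta(n^{1+1/k})$ for every $k$, and asked what else can occur \cite{P85}. Devyatov answered this
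question in the range above $n\log n$.

\begin{theorem}[Devyatov \cite{D08,D15,D18}]\label{main}
For every morphic sequence $\be$, either there is an integer $k\ge1$ with
$p_\be(n)=\Theta(n^{1+1/k})$, or $p_\be(n)=O(n\log n)$.
\end{theorem}

Devyatov's proof, the only one we know of, takes about ninety pages in \cite{D18}. It describes the
maximal subwords made of letters of growth order at most $k$, by induction on $k$, and follows their
periodic parts from each order to the next. We give a proof without this structure theory.
It uses no outside results.

It is convenient to allow more than codings. A \emph{presentation} of a sequence $\be$ is an
expression $\be=\psi(\al)$, $\al=\ph^\infty(a)$, where $\ph\colon\Sigma^*\to\Sigma^*$ and
$\psi\colon\Sigma^*\to\Delta^*$ are nonerasing and $\Delta$ is a finite set of integers. A letter
$b\in\Sigma$ is \emph{slow} if $|\ph^m(b)|$ is bounded by a polynomial in $m$, and a word is slow if
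all its letters are. The presentation is \emph{sparse} if, for every $L$, the image $\psi(w)$ of every
sufficiently long slow subword $w$ of $\al$ contains $0^L$. The first step is a reduction to
this case.

\begin{proposition}\label{reduction}
If $\be$ has a presentation, then there is $P\ge1$ such that the sequence $\delta$ given by
$\delta_i=\be_{i+P}-\be_i$ has a sparse presentation.
\end{proposition}

Let $Z$ be the set of letters whose images under $\psi$ consist of zeros. We will see that a sparse
presentation can be made \emph{normal} (Section~\ref{seccompl}). The maximal runs of letters from $Z$
in $\al$, taken with their two neighbours and called \emph{$Z$-blocks}, then fall into finitely many
\emph{evolutions}. Each evolution has a \emph{degree} of growth, which is one of
$0,1,2,\ldots,\infty$ (Section~\ref{secblocks}). The next two propositions show that the number $k$ in
Theorem~\ref{main} is the least finite positive degree.

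\begin{proposition}\label{lower}
Let $1\le k<\infty$. If a normal presentation of $\be$ has an evolution of $Z$-blocks of degree $k$,
then $p_\be(n)=\Omega(n^{1+1/k})$.
\end{proposition}

\begin{proposition}\label{upper}
Let $1\le k\le\infty$. Suppose that $\be$ has a sparse normal presentation in which every evolution of
$Z$-blocks has degree $0$ or at least $k$. Then $p_\be(n)=O(n^{1+1/k})$ if $k<\infty$, and
$p_\be(n)=O(n\log n)$ if $k=\infty$.
\end{proposition}

Section~\ref{secexample} illustrates these propositions on Pansiot's sequences.

Several ingredients are known, although we prove all of them. The structure of subwords made of
bounded letters, which starts the proof of Lemma~\ref{periodic}, goes back to Ehrenfeucht and
Rozenberg \cite{ER} and Pansiot \cite{P84}; see also \cite[Proposition 4.7.62]{CN} and \cite{H,KS}.
Blocks, descendants and evolutions, and the use of a power of $\ph$ to fix their borders, are adapted
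from \cite{D15}. So are the count in the lower bound and the choice of depth in the upper bound
\cite[Lemmas 8.1 and 8.2]{D15}. Bugeaud, Krieger and Shallit \cite{BKS} gave an analysis of runs of
zeros close to our Section~\ref{secblocks}, for use in Diophantine approximation, and they also reduced
repetitions of a given word to runs over a subalphabet. Lemma~\ref{count} is a standard argument in
grammar compression \cite{Ch}, and the morphism induced on subwords of fixed length is classical
\cite{Q}. What we add is the reduction to sparse presentations and the observation that, for them,
all subwords of $\be$ of a given length come from one finite set of words, padded with zeros.

\section{Preliminaries}

Positions in words and sequences are numbered from $0$, and $\swa ij$ stands for
$\al_i\al_{i+1}\ldots\al_j$. We write $\psi\ph$ for $\psi\circ\ph$. A word $w$ is \emph{$P$-periodic} if
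$w_i=w_{i+P}$ whenever $0\le i<|w|-P$.

A sequence $(x_m)$ of nonnegative integers has \emph{degree} $k<\infty$ if it agrees with a polynomial
of degree $k$ for all large $m$; all constants have degree $0$. It has \emph{degree} $\infty$ if
$x_m=\Omega(q^m)$ for some $q>1$. The property of having a degree is preserved by shifting the index,
by adding sequences and by taking partial sums.

\begin{remark}\label{window}
Let $\theta$ be a nonerasing morphism and $w$ a finite or infinite word. An occurrence in $\theta(w)$ of
a word of length at least $(N+2)|\theta|$ meets the images of at least $N+2$ letters of $w$. Hence it
contains the images of $N$ consecutive letters.
\end{remark}

\begin{lemma}\label{exists}
Every morphic sequence whose letters are integers has a presentation.
\end{lemma}

\begin{proof}
Let $\be=\psi(\ph^\infty(a))$, where $\psi$ is a coding. Call a letter mortal if some power of $\ph$
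erases it. After replacing $\ph$ by a power, we may assume that $\ph$ erases all mortal letters. Let
$\pi$ be the morphism that deletes them, so that $\ph\pi=\ph$. On the remaining letters, $\ph'=\pi\ph$
and $\psi'=\psi\ph$ are nonerasing. The word $\ph'(a)$ begins with $a$ and has length at least~$2$. Since
$\ph(\ph')^m=\ph^{m+1}$, we get $\be=\psi'((\ph')^\infty(a))$.
\end{proof}

From now on, $\be=\psi(\al)$, $\al=\ph^\infty(a)$ is always a presentation. The \emph{weight} of a word
$w\in\Sigma^*$ is $\|w\|=|\psi(w)|$. Weight and length are comparable: $|w|\le\|w\|\le|\psi|\,|w|$.

\begin{lemma}\label{count}
Let $w\in\Sigma^*$, $m\ge0$ and $n>|\psi|$. Apart from $0^n$, the word $0^n\,\psi\ph^m(w)\,0^n$ has at
most $n\,(|w|+1+m|\Sigma||\ph|)$ distinct subwords of length $n$.
\end{lemma}

\begin{proof}
Cut this word into the two copies of $0^n$ and the images of the letters of $w$, using $|w|+1$ cuts.
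Also, for each $b\in\Sigma$ and $1\le j\le m$, cut $\psi\ph^j(b)$ into the $\psi\ph^{j-1}$-images of the
letters of $\ph(b)$. This uses at most $m|\Sigma||\ph|$ further cuts.

Let $v\ne0^n$ be a subword of length $n$. If it crosses no cut of the first kind, then it is a subword
of some $\psi\ph^j(b)$ with $j\le m$. Choose $b$ and $j$ with $j$ minimal. Then $j\ge1$ because
$n>|\psi|$, and $v$ crosses a cut of the second kind by minimality. Each cut is crossed by fewer than
$n$ occurrences of length $n$.
\end{proof}

\section{Stable morphisms}

A letter $b$ is \emph{bounded} if the sequence $|\ph^m(b)|$ is bounded, and a word is bounded if all its
letters are. A letter $b$ is bounded (resp.\ slow) if and only if the word $\ph(b)$ is. Since
$|\ph^m(b)|$ is nondecreasing in $m$, replacing $\ph$ by a power changes neither the bounded letters nor
the slow letters. It does not change $\al$ either.

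We call $\ph$ \emph{stable} if every letter $b$ satisfies the following conditions.
\begin{enumerate}
\item[(S1)] The words $\ph(b)$ and $\ph^2(b)$ contain the same letters. The first occurrences of these
letters come in the same order in both words, and so do the last occurrences.
\item[(S2)] If $b$ is bounded, then $\ph^2(b)=\ph(b)$.
\end{enumerate}

\begin{lemma}\label{stable}
Some power of $\ph$ is stable.
\end{lemma}

\begin{proof}
Let $F(w)$ be the word obtained from $w$ by keeping only the first occurrence of each letter. The map
$F$ takes finitely many values. Also $F(\ph(w))=F(\ph(F(w)))$, because the image of a repeated letter
contains no first occurrence. So the sequence $F(\ph^m(b))$ is eventually periodic in $m$. The same is
true with last occurrences in place of first ones, and for the sequence $\ph^m(b)$ itself if $b$ is
bounded. Let $t$ be a common multiple of the periods of these finitely many sequences that exceeds
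their preperiods. In each sequence the terms number $t$ and $2t$ agree, so $\ph^t$ is stable.
\end{proof}

\begin{lemma}\label{growth}
Let $\ph$ be stable and let $b\in\Sigma$.
\begin{enumerate}
\item The sequence $\|\ph^m(b)\|$ has a degree, which is finite exactly when $b$ is slow.
\item If $b$ is slow and unbounded, then for each $N$ and all sufficiently large $m$, the word $\ph^m(b)$
contains $N$ consecutive bounded letters.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the set of letters $b$ for which $\|\ph^m(b)\|$ is not of degree $\infty$. If $b\in T$, then
$\ph(b)\in T^*$. Moreover, $b$ occurs at most once in $\ph^2(b)$, since otherwise
$|\ph^m(b)|\ge2^{\lfloor m/2\rfloor}$. Hence it also occurs at most once in $\ph(b)$.

For distinct $b,c\in T$, write $c\prec b$ if $c$ occurs in $\ph(b)$. Suppose that $d\prec c\prec b$. Then
$d$ occurs in $\ph(b)$ by (S1). If $d=b$, then $\ph(b)$ contains both $b$ and $c$, and each of them
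produces an occurrence of $b$ in $\ph^2(b)$, which is impossible. So $d\prec b$, and $\prec$ is a strict
partial order.

For $b\in T$, either $\|\ph^{m+1}(b)\|$ or $\|\ph^{m+1}(b)\|-\|\ph^m(b)\|$ is a fixed sum of terms
$\|\ph^m(c)\|$ with $c\prec b$. By induction along $\prec$, the sequence $\|\ph^m(b)\|$ has finite
degree. This proves the first claim and shows that $T$ is the set of slow letters.

For the second claim, let $c$ be $\prec$-minimal among the unbounded letters of $\ph(b)$. By (S1), all
letters of $\ph(c)$ occur in $\ph(b)$. So the only unbounded letter in $\ph(c)$ is $c$, and it occurs
once. Thus the subword $\ph^{m-1}(c)$ of $\ph^m(b)$ has exactly one occurrence of an unbounded letter,
while its length tends to infinity.
\end{proof}

\section{Blocks}\label{secblocks}

In this section $\ph$ is stable. Let $S\subseteq\Sigma$ be \emph{invariant}, meaning that $b\in S$ if and
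only if $\ph(b)\in S^*$. We will use two such sets: the set of bounded letters and, later, the set $Z$.

An \emph{$S$-block} is a word $B=buc$ that occurs in $\al$, where $b,c\in\Sigma\setminus S$ and
$u\in S^*$. The possibly empty word $u$ is its \emph{interior}. The $m$th \emph{descendant} $B^{(m)}$ is
the part of $\ph^m(b)\ph^m(u)\ph^m(c)$ that begins at the last letter outside $S$ in $\ph^m(b)$ and ends
at the first letter outside $S$ in $\ph^m(c)$. By invariance, $B^{(m)}$ is a well-defined $S$-block and
$(B^{(l)})^{(m)}=B^{(l+m)}$.

An \emph{evolution} is a sequence $(B^{(m)})_{m\ge0}$, where $B$ is an $S$-block of length at most
$|\ph|$. In particular, there are only finitely many evolutions.

\begin{lemma}\label{origin}
Every $S$-block is a term of an evolution.
\end{lemma}

\begin{proof}
Let $B=\swa ij$ be an $S$-block. We use induction on $j$. In the factorization
$\al=\ph(\al_0)\ph(\al_1)\ldots$, let the positions $i$ and $j$ lie in the images of $\al_s$ and $\al_t$.
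If $s=t$, then $|B|\le|\ph|$ and we are done. If $s<t$, then by invariance $\swa st$ is an $S$-block, and
$B$ is its first descendant. Since $|\ph(\al_0)|\ge2$, we have $t<|\ph(\swa0{t-1})|\le j$, so the
induction hypothesis applies to $\swa st$.
\end{proof}

\begin{lemma}\label{shape}
For each evolution $(B^{(m)})$ there are letters $b,c\notin S$ and words $\rho,u,\lambda\in S^*$ such
that, for all $m\ge0$,
$$
B^{(m+1)}=b\;\rho\,\ph(\rho)\ldots\ph^{m-1}(\rho)\;\ph^m(u)\;\ph^{m-1}(\lambda)\ldots\ph(\lambda)\,\lambda\;c .
$$
The sequence $\|B^{(m)}\|$ has a degree.
\end{lemma}

\begin{proof}
Write $B^{(1)}=buc$, and let $e$ be the first letter of $B$. Then $b$ is the last letter outside $S$ in
$\ph(e)$, and by (S1) also in $\ph^2(e)$. By invariance, the last letter outside $S$ in $\ph^2(e)$ is the
last such letter in $\ph(b)$. So $\ph(b)$ ends with $b\rho$ for some $\rho\in S^*$. Symmetrically,
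$\ph(c)$ begins with $\lambda c$ for some $\lambda\in S^*$. The first descendant of any $S$-block $bu'c$ is
therefore $b\rho\,\ph(u')\lambda c$, and the formula follows by induction. It gives
$$
\|B^{(m+1)}\|=\|bc\|+\|\ph^m(u)\|+\sum_{i<m}\|\ph^i(\rho\lambda)\|,
$$
and this sequence has a degree by Lemma~\ref{growth}.
\end{proof}

We call the degree of $\|B^{(m)}\|$ the \emph{degree of the evolution}.

\section{Periodicity of slow subwords}

We only need to find one long periodic piece in each long slow subword. Where this piece lies, and
what the rest of the subword looks like, will not matter.

\begin{lemma}\label{periodic}
There is $P\ge1$ such that, for every $L$, the image $\psi(w)$ of every sufficiently long slow subword
$w$ of $\al$ contains a $P$-periodic subword of length~$L$.
\end{lemma}

\begin{proof}
By Lemma~\ref{stable} we may assume that $\ph$ is stable. Write $\ph(a)=a\gamma$. If $\gamma$ is bounded,
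then $\al=a\gamma\ph(\gamma)\ph(\gamma)\ldots$ by (S2). In this case $\be$ is eventually periodic, and we
take its period as $P$.

Otherwise $\al$ begins with an unbounded letter and contains infinitely many occurrences of unbounded
letters. So every bounded subword of $\al$ lies in an $S$-block, where $S$ is the set of bounded
letters. By (S2), the formula of Lemma~\ref{shape} becomes
$$
B^{(m+1)}=b\rho\cdot\ph(\rho)^{m-1}\cdot\ph(u)\cdot\ph(\lambda)^{m-1}\cdot\lambda c\qquad(m\ge1).
$$
By Lemma~\ref{origin}, there is therefore a finite set $X$ of nonempty words such that every $S$-block is
a product of at most five powers of words from $X$. Let $P$ be a common multiple of the weights of the
words in $X$, so that the image of each such power under $\psi$ is $P$-periodic. Put $N=5L$. A bounded
subword of $\al$ of length $N$ has $L$ consecutive letters inside one of the powers, so its image contains
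a $P$-periodic subword of length $L$.

It remains to find $N$ consecutive bounded letters in every long slow subword $w$ of $\al$. By
Lemma~\ref{growth}, there is $m$ such that $\ph^m(b)$ contains $N$ consecutive bounded letters for every
slow unbounded letter $b$. Suppose that $|w|\ge(N+2)|\ph^m|$. Since $\al=\ph^m(\al)$, Remark~\ref{window}
shows that $w$ contains $\ph^m(w')$ for some word $w'$ of length $N$. The word $w'$ is slow because its
image is. If $w'$ contains an unbounded letter, we are done by the choice of $m$. If not, $\ph^m(w')$ is
itself a bounded word of length at least $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
Take $P$ from Lemma~\ref{periodic}. Regard the subwords of $\al$ of length $P+1$ as the letters of a new
alphabet, and put $\hat\al_i=\swa i{i+P}$. For such a subword $x=x_0\ldots x_P$, let $y=\ph(x)$ and
$z=\psi(x)$, and define the nonempty words
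$$
\hat\ph(x)=(y_{i\ldots i+P})_{0\le i<|\ph(x_0)|},\qquad
\hat\psi(x)=(z_{i+P}-z_i)_{0\le i<|\psi(x_0)|}.
$$
All indices are in range because $\ph$ and $\psi$ are nonerasing.

If $\ph(\al_s)$ occupies the positions $i,\ldots,j$ of $\al=\ph(\al)$, then
$\hat\ph(\hat\al_s)=\hat\al_{i\ldots j}$. If $\psi(\al_s)$ occupies the positions $i,\ldots,j$ of $\be$,
then $\hat\psi(\hat\al_s)=\delta_{i\ldots j}$. It follows that $\hat\al=\hat\ph^\infty(\hat\al_0)$ and
$\delta=\hat\psi(\hat\al)$, so we have a presentation of $\delta$. It also follows that
$|\hat\ph^m(\hat\al_s)|=|\ph^m(\al_s)|$ for all $m$ and $s$.

Now fix $L$ and let $\hat\al_{s\ldots t}$ be slow. Then $\swa st$ is slow. If it is long enough, then
$\psi(\swa st)$ contains a $P$-periodic subword of length $L+P$. The sequence $\delta$ vanishes at the
first $L$ positions of this subword, so $\hat\psi(\hat\al_{s\ldots t})$ contains $0^L$.
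\end{proof}

\section{Subword complexity}\label{seccompl}

Recall that $Z=\{b\in\Sigma:\psi(b)\in0^*\}$. A presentation is \emph{normal} if $\ph$ is stable and $Z$
is invariant. In that case Section~\ref{secblocks} applies with $S=Z$.

\begin{lemma}\label{normal}
A sequence that has a sparse presentation has a sparse normal presentation.
\end{lemma}

\begin{proof}
Replace $\ph$ by a stable power, and then replace $\psi$ by $\psi\ph$. This changes neither $\al$, nor
$\be$, nor the slow letters. The presentation remains sparse: if $w$ is a slow subword of $\al$, then so
is $\ph(w)$, and $|\ph(w)|\ge|w|$. By (S1), $\psi\ph(b)\in0^*$ if and only if $\psi\ph^2(b)\in0^*$. This
says that the new set $Z$ is invariant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
By a \emph{run} of length $z$ we mean an occurrence of $0^z$ in $\be$ with a nonzero letter on each side.
Let $(B^{(m)})$ be an evolution of degree $k$. By Lemma~\ref{shape}, the blocks $B^{(m)}$ with $m\ge1$
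all have the same first letter and the same last letter. So $\psi(B^{(m)})$ contains a run whose length
$z_m$ differs from $\|B^{(m)}\|$ by a constant. For large $m$ the numbers $z_m$ are the values of a
polynomial of degree $k$. Hence they take $\Omega(h^{1/k})$ distinct values in $[h,2h]$ as $h\to\infty$.

Given a large $n$, put $h=\lfloor(n-1)/3\rfloor$. For each of these values $z$, choose a run
$\be_{i\ldots i+z-1}$. The chosen runs are disjoint and have length at least $h$, so all but at most one
of them satisfy $i\ge h$. For each run with $i\ge h$ and each $s\in\{1,\ldots,h\}$, let $v$ be the subword
of $\be$ of length $n$ that starts at position $i-s$.

In $v$ the run occupies the positions $s,\ldots,s+z-1$, and these include the position $h$. Its two
nonzero neighbours also lie in $v$, since $s\ge1$ and $s+z\le3h<n$. So we can recover $s$ and $z$ from
$v$ by looking at the zeros around position~$h$. The words $v$ are therefore distinct, and there are
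$h\cdot\Omega(h^{1/k})=\Omega(n^{1+1/k})$ of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Choose $C\ge1$ larger than the lengths of all blocks in the evolutions of degree $0$. Let $W$ be the set
of subwords $w$ of $\al$ such that
\begin{enumerate}
\item[(a)] all letters of $w$, except possibly the first and the last, are slow;
\item[(b)] $w$ does not contain $C$ consecutive letters from $Z$.
\end{enumerate}
The set $W$ is finite. Indeed, if we remove the first and the last letter of a word in $W$, we get a slow
subword $w'$ of $\al$. By (b) and Remark~\ref{window}, $\psi(w')$ does not contain $0^L$ for
$L=(C+2)|\psi|$. Since the presentation is sparse, this bounds the length of $w'$.

Given $n>|\psi|$, let $m\ge0$ be the least integer such that, for all $j\ge m$,
\begin{itemize}
\item $|\ph^j(b)|\ge n$ for every letter $b$ that is not slow, and
\item $|A^{(j)}|\ge n+2$ for every evolution $(A^{(j)})$ of $Z$-blocks of positive degree.
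\end{itemize}
These conditions involve finitely many sequences of words. By Lemma~\ref{growth} and the hypothesis, their
weights have degree at least $k$. So $m=O(n^{1/k})$ if $k<\infty$, and $m=O(\log n)$ if $k=\infty$.

We claim that \emph{every subword $v\ne0^n$ of $\be$ of length $n$ is a subword of
$0^n\,\psi\ph^m(w)\,0^n$ for some $w\in W$.} Fix an occurrence of $v$ in
$$
\be=\psi\ph^m(\al_0)\,\psi\ph^m(\al_1)\,\psi\ph^m(\al_2)\ldots
$$
Let its first and last nonzero letters lie in the images of $\al_s$ and $\al_t$, and put $w=\swa st$. The
parts of $v$ outside the image of $w$ consist of zeros, so $v$ is a subword of $0^n\,\psi\ph^m(w)\,0^n$.
We have to check that $w\in W$.

If $s<i<t$, then $\psi\ph^m(\al_i)$ lies strictly inside $v$. So $|\ph^m(\al_i)|<n$, and $\al_i$ is slow.
This proves (a).

Since $Z$ is invariant, $\al_s$ and $\al_t$ do not belong to $Z$. So any consecutive letters from $Z$ in
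$w$ lie in a $Z$-block $B=\swa i{i'}$ with $s\le i<i'\le t$. Inside $\ph^m(w)$, the interior $u$ of
$B^{(m)}$ comes after all the letters of $\ph^m(\al_s)$ that are not in $Z$, and before all the letters of
$\ph^m(\al_t)$ that are not in $Z$. Hence $\psi(u)$ lies between the first and the last nonzero letter of
$v$, and $|B^{(m)}|=|u|+2<n+2$. By Lemma~\ref{origin}, $B$ is a term $A^{(l)}$ of an evolution, and then
$B^{(m)}=A^{(l+m)}$. By the choice of $m$, this evolution has degree $0$, so $|B|<C$. This proves (b) and
the claim.

The finite set $W$ does not depend on $n$, so Lemma~\ref{count} gives
\[
p_\be(n)\le1+\sum_{w\in W}n\,(|w|+1+m|\Sigma||\ph|)=O(n(m+1)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Identify the alphabet $\Delta$ of $\be$ with a set of integers. By Lemma~\ref{exists},
Proposition~\ref{reduction} and Lemma~\ref{normal}, there is $P$ such that the sequence
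$\delta_i=\be_{i+P}-\be_i$ has a sparse normal presentation.

A subword of $\be$ of length $n+P$ determines the subword of $\delta$ of length $n$ at the same position.
Conversely, it is determined by that subword together with its own first $P$ letters. Thus
$$
p_\delta(n)\le p_\be(n+P)\le|\Delta|^Pp_\delta(n).
$$
Since also $p_\be(n)\le p_\be(n+P)\le|\Delta|^Pp_\be(n)$, we get $p_\be(n)=\Theta(p_\delta(n))$.

Consider the evolutions of $Z$-blocks in the presentation of $\delta$. If one of them has a finite
positive degree, let $k$ be the least such degree. Then $p_\delta(n)=\Theta(n^{1+1/k})$ by
Propositions~\ref{lower} and~\ref{upper}. Otherwise Proposition~\ref{upper} applies with $k=\infty$, and
$p_\delta(n)=O(n\log n)$.
\end{proof}

\section{An Example}\label{secexample}

We recover the fact that every $k\ge1$ occurs in Theorem~\ref{main}. Up to its first letter, the
sequence below is Pansiot's \cite{P85,CN}.

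Let $\Sigma=\{b_0,\ldots,b_{k+1}\}$, $\ph(b_0)=b_0$ and $\ph(b_i)=b_ib_{i-1}$ for $i\ge1$. Let $\psi$
send $b_k$ and $b_{k+1}$ to $1$ and all other letters to $0$. Then
$$
\al=\ph^\infty(b_{k+1})=b_{k+1}\,b_k\,\ph(b_k)\,\ph^2(b_k)\ldots,
$$
and $Z=\{b_0,\ldots,b_{k-1}\}$ is invariant for every power of $\ph$. The word $\ph^j(b_k)$ consists of
$b_k$ followed by letters from $Z$. Its length is $\sum_{i=0}^k\binom ji$, a polynomial in $j$ of degree
$k$. So the distances between consecutive ones in $\be=\psi(\al)$ tend to infinity, and the presentation
is sparse.

The $Z$-blocks are $B_{-1}=b_{k+1}b_k$ and $B_j=\ph^j(b_k)\,b_k$ for $j\ge0$. Replace $\ph$ by a stable
power $\ph^t$. The presentation becomes normal, and the first descendant of $B_j$ is $B_{j+t}$. Hence
every evolution has degree $k$, and $p_\be(n)=\Theta(n^{1+1/k})$ by Propositions~\ref{lower}
and~\ref{upper}.

\end{document}
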